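\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Zhat}{\widehat{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Torelli theorem for plumbed $3$-manifolds]{Root lattices and a Torelli theorem\\ for plumbed $3$-manifolds}
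\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K31 (primary), 57K16, 32S50, 17B22 (secondary)}
\keywords{Quantum invariants, plumbed $3$-manifolds, rational homology spheres, $\Spinc$-structures, links of surface singularities, iterated residues}

\begin{abstract}
We prove that the $q$-series $\Zhat_a(q)$ of Gukov-Pei-Putrov-Vafa, Gukov-Manolescu, and Park, taken over the root lattices of type $A$, determine a negative-definite plumbed rational homology sphere whose Seifert pieces have hyperbolic bases. More precisely, every identification of $\Spinc$-structures which matches the series comes from an isomorphism of plumbing trees, up to conjugation. The dependence on the $\Spinc$-structure $a$ is essential, as the sums over $a$ do not separate these manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

The series $\Zhat_a(q)$ were introduced by Gukov-Pei-Putrov-Vafa \cite{GPPV} and Gukov-Manolescu \cite{GM} as the conjectural Euler characteristics of a categorification of the Witten-Reshetikhin-Turaev (WRT) invariants. Their input is a $3$-manifold $M$ plumbed along a negative-definite tree, together with a $\Spinc$-structure $a$. These manifolds are the rational homology spheres which occur as links of normal surface singularities. Park \cite{Par} defined the series for every root lattice, and Murakami \cite{Mur} proved that the series for $A_1$ recover the WRT invariants. Moore-Tarasca \cite{MT} showed that, within a natural class of series, $\Zhat_a(q)$ is singled out by its invariance under the Neumann moves and the Weyl group. These works leave open how much of $M$ the series remember.

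Here we show that, outside some exceptional families, they remember everything. We say that a minimal negative-definite plumbing tree is of \textit{general type} if it has a vertex of degree at least $3$, and the Seifert piece at each such vertex has a hyperbolic base orbifold (\S\ref{sec:plumb}). By an \textit{isomorphism} $\Phi\colon\Spinc(M)\to\Spinc(M')$ we mean a bijection which is affine over an isomorphism $H_1(M;\Z)\cong H_1(M';\Z)$ and commutes with conjugation. It induces a bijection of the generalized $\Spinc$-structures for each root lattice (\S\ref{sec:spinc}).

\begin{thm}
\label{thm:main}
Let $M$ and $M'$ be the $3$-manifolds of two minimal negative-definite plumbing trees $\Gamma$ and $\Gamma'$, with $\Gamma$ of general type. For an isomorphism $\Phi\colon\Spinc(M)\to\Spinc(M')$, the following are equivalent:
\begin{enumerate}[(i)]
\item For all root lattices $A_{N-1}$ with $N\geq 2$ and all generalized $\Spinc$-structures $a$, one has
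\[
\Zhat_a(M;q)=\Zhat_{\Phi(a)}(M';q).
\]
\item Either $\Phi$ or its composition with conjugation is induced by an isomorphism of weighted trees $\Gamma\cong\Gamma'$.
\end{enumerate}
In particular, {\rm (i)} implies that $M$ and $M'$ are homeomorphic as oriented manifolds.
\end{thm}

Thus the series of the link of such a singularity determine its minimal good resolution graph, and they have no symmetries other than the evident ones.

The closest earlier result points in the opposite direction. Gukov-Katzarkov-Svoboda \cite{GKS} show that for $A_1$ the sum $\sum_a\Zhat_a(q)$, suitably normalized, depends only on the splice diagram of $M$. The same loss of information occurs for every root lattice (\S\ref{sec:examples}). Similarly, Bar-Natan-Lawrence \cite{BL} found that the Le-Murakami-Ohtsuki invariant separates the Seifert integral homology spheres, but is far from separating the Seifert rational homology spheres. Theorem~\ref{thm:main} says that the missing information is carried by the dependence on $a$. In this respect it resembles the classification of lens spaces by Reidemeister torsion.

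To prove it, we recover from the series the integrand which defines them. The vertices of degree at least $3$ carry a positive-definite matrix $A$, and each character $\vartheta$ of $H_1(M;\Z)$ gives a meromorphic function $\Psi_\vartheta$ with one variable for each of these vertices (\S\S\ref{sec:plumb}, \ref{sec:twist}). We show that:

\begin{thm}
\label{thm:recon}
Assume {\rm (i)} in Theorem \ref{thm:main}. Then $\Gamma'$ is of general type. After possibly composing $\Phi$ with conjugation, there is a bijection between the vertices of degree at least $3$ of $\Gamma$ and $\Gamma'$ under which $A=A'$ and $\Psi_\vartheta=\Psi'_\vartheta$ for all $\vartheta$.
\end{thm}

The proof has three steps. First, the series determine the average over an orthogonal group of a meromorphic function with poles along real hyperplanes. Second, such an average determines certain sums of iterated residues, indexed by sequences of distances (Theorem \ref{thm:average}). Third, for suitable large $N$, we choose distances whose arithmetic forces all contributing residues to be of one computable kind.

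The integrals in the first step extend the matrix integrals of Mari\~no \cite{Mar} for Seifert manifolds. The second step is inspired by resurgence in Chern-Simons theory \cite{GMP} and by the Dehn invariant of a quadric with a configuration of hyperplanes \cite{Gon}, although we use no results from these three papers.

Our method does not compare two manifolds when neither is of general type. It also uses infinitely many root lattices, and we do not know whether a fixed finite set of them suffices.

\subsection*{Structure of the paper}
Plumbings and their series are reviewed in \S\ref{sec:background}. The three steps above are carried out in \S\S\ref{sec:integrals}, \ref{sec:average}, and \ref{sec:flags}. Theorems \ref{thm:recon} and \ref{thm:main} are deduced in \S\ref{sec:recon}, and examples are given in \S\ref{sec:examples}.

\section{Notation and background}
\label{sec:background}

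Here we fix the notation, following \cite{MT} for the series, and we rewrite the series in terms of the functions $\Psi_\vartheta$. Primed symbols always refer to $\Gamma'$.

\subsection{Root lattices}
Let $\h_N:=\{x\in\R^N : \sum x_i=0\}$ with the standard inner product, and let $Q:=\h_N\cap\Z^N$ be the root lattice $A_{N-1}$. Its Weyl group is $W=\mathbb{S}_N$, and $\rho$ is its Weyl vector. The Weyl denominator is
\[
D(x):=\prod_{i<j}2\sinh\frac{x_i-x_j}{2}=\sum_{w\in W}\mathrm{sgn}(w)\,e^{\langle w\rho,x\rangle}.
\]
For $T\subset\{1,\dots,N\}$, let $\one_T$ be its indicator vector and $\omega_T$ the orthogonal projection of $\one_T$ to $\h_N$. Then
\begin{equation}
\label{eq:omega}
\langle\omega_{T_1},\omega_{T_2}\rangle=|T_1\cap T_2|-\frac{|T_1|\,|T_2|}{N}.
\end{equation}
Each Weyl chamber is spanned by the $\omega_T$ with $T$ in a maximal chain of proper nonempty subsets.

\subsection{Plumbings}
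\label{sec:plumb}
Let $\Gamma$ be a plumbing tree with $s$ vertices and negative-definite framing matrix $B$. We assume that $\Gamma$ is \textit{minimal}: unless $s=1$, no vertex of degree at most $2$ has weight $-1$. This can be achieved by blowing down, and the minimal tree is determined by the oriented manifold $M$ \cite{Neu}.

Let $H:=H_1(M;\Z)=\Z^s/B\Z^s$, let $\widehat{H}$ be its character group, and let $g_v\in H$ be the class of the basis vector of a vertex $v$. The linking form is given by $\mathrm{lk}(g_v,g_w)=-(B^{-1})_{vw}\in\Q/\Z$.

The \textit{nodes} are the vertices of degree at least $3$. Let $V$ be their set and $n:=|V|$, and assume $n\geq 1$. The rest of $\Gamma$ consists of strings: \textit{legs}, which join a node to a leaf, and \textit{bridges}, which join two nodes and may contain no vertices. Let $d_v$ be the number of bridges at $v\in V$. For a leaf $u$, let $a_u\geq 2$ be the determinant of $-B$ on its leg, and write $u\to v$ if this leg is attached to $v$. Define
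\[
\chi_v:=\deg v-2-\sum_{u\to v}\frac{1}{a_u}.
\]
This is minus the orbifold Euler characteristic of the base of the Seifert piece at $v$. Thus $\Gamma$ is of general type if $n\geq 1$ and all $\chi_v>0$. The remaining trees are:
\begin{enumerate}[(a)]
\item those with $n=0$, which give lens spaces;
\item those with $n=1$ and $\chi_v\leq 0$, which give spherical and Nil manifolds;
\item those with $n\geq 2$ having a node with one bridge and exactly two legs, both with $a_u=2$. Such nodes have $\chi_v=0$, and all other nodes have $\chi_v>0$.
\end{enumerate}

For a string with weights $-b_1,\dots,-b_k$, read from one end, its \textit{slope} at that end is the reciprocal of the negative continued fraction $b_1-1/(b_2-\cdots)$. The empty string has slope $0$. Since all $b_i\geq 2$, the slope lies in $[0,1)$ and determines the string. Let $c_u$ be the slope of the leg of $u$ at $u$.

Let $A$ be the Schur complement of $-B$ on the nodes, that is, $A^{-1}$ is the $V\times V$ block of $-B^{-1}$. It is rational and positive definite. For $v\neq w$, one has $A_{vw}<0$ if $v$ and $w$ are joined by a bridge and $A_{vw}=0$ otherwise. Moreover,
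\begin{equation}
\label{eq:Avv}
A_{vv}=-B_{vv}-\sum(\mbox{slopes at $v$ of the strings incident to $v$}).
\end{equation}
For $\lambda\in\R^s$ supported on nodes and leaves, block inversion gives
\begin{equation}
\label{eq:block}
-\lambda^tB^{-1}\lambda=\overline{\lambda}{}^{\,t}A^{-1}\overline{\lambda}+\sum_u c_u\lambda_u^2,
\qquad\mbox{where }\overline{\lambda}_v:=\lambda_v+\sum_{u\to v}\frac{\lambda_u}{a_u}.
\end{equation}

\subsection{Generalized $\Spinc$-structures}
\label{sec:spinc}
Let $\mathbf{k}_\Gamma:=(2-\deg v)_v\in\Z^s$. The sets of $\Spinc$-structures and of generalized $\Spinc$-structures are
\[
\Spinc(M)=\frac{\mathbf{k}_\Gamma+2\Z^s}{2B\Z^s},
\qquad
\mathsf{B}_Q(M)=\frac{\mathbf{k}_\Gamma\otimes 2\rho+2\Z^s\otimes Q}{2B\Z^s\otimes Q}.
\]
They are torsors over $H$ and $H\otimes Q$, where a class acts by adding twice a representative. Conjugation is multiplication by $-1$. For $\mathfrak{s}=[\mathbf{k}]$, set $\mathfrak{s}\otimes\rho:=[\mathbf{k}\otimes 2\rho]\in\mathsf{B}_Q(M)$. An isomorphism $\Phi$ with linear part $\Phi_*$ acts on $\mathsf{B}_Q(M)$ by
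\[
\Phi(\mathfrak{s}\otimes\rho+b):=\Phi(\mathfrak{s})\otimes\rho+\Phi_*(b)\qquad\mbox{for $b\in H\otimes Q$}.
\]

\subsection{The series}
For $\xi\in W^V$, let $\sum_\lambda c_\xi(\lambda)e^{\langle\lambda,x\rangle}$ be the expansion of
\begin{equation}
\label{eq:integrand}
\prod_{v}D(x_v)^{2-\deg v}
\end{equation}
in the region where $x_v$ lies in the chamber of $\xi_v\rho$ for each node $v$. The product is over all vertices, and $\lambda\in\h_N^s$. The series of \cite{GPPV, GM, Par}, in the form given in \cite[\S3]{MT}, is
\[
\Zhat_a(q):=q^{-\frac12(3s+\mathrm{tr}\,B)|\rho|^2}\frac{1}{|W|^n}\sum_{\xi\in W^V}\;\sum_{2\lambda\in a}c_\xi(\lambda)\,q^{-\frac12\langle\lambda,B^{-1}\lambda\rangle}.
\]

\subsection{Twisted series}
\label{sec:twist}
Since $M$ is spin, there is a self-conjugate $\Spinc$-structure $\mathfrak{s}_0$. Fix one, and define $\kappa\in H$ by $\mathfrak{s}_0=[\mathbf{k}_\Gamma]+\kappa$. Then $2\kappa=-\sum_v(2-\deg v)g_v$. Each $\theta\in\widehat{H}^N$ is a character of $H\otimes Q\subset H^N$, and we set
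\[
Z^\theta(q):=\sum_{b\in H\otimes Q}\theta(b)^{-1}\,\Zhat_{\mathfrak{s}_0\otimes\rho+b}(q).
\]
We write $\theta=1$ for the trivial character. For $\vartheta\in\widehat{H}$ and $x\in\C^V$, define
\[
\Psi_\vartheta(x):=\vartheta(\kappa)\prod_{v\in V}\psi_{v,\vartheta}(x_v),
\]
where
\begin{equation}
\label{eq:psi}
\psi_{v,\vartheta}(x):=e^{-\chi_vx/2}\,\frac{\prod_{u\to v}\left(1-\vartheta(g_u)e^{-x/a_u}\right)}{\left(1-\vartheta(g_v)e^{-x}\right)^{\deg v-2}}.
\end{equation}
For $x=(x_{v,i})\in\h_N^V$, write $x_v\in\h_N$ and $x^i\in\R^V$ for its rows and columns, and define
\[
f^\theta(x):=\prod_{i<j}\Psi_{\theta_i/\theta_j}(x^i-x^j).
\]

Now factor \eqref{eq:integrand} over the pairs $i<j$. The weight $\theta(b)^{-1}$ multiplies the factor of a pair by $\vartheta(\kappa)$, and each $e^{-(x_{v,i}-x_{v,j})}$ in it by $\vartheta(g_v)$, where $\vartheta=\theta_i/\theta_j$. The exponents $\lambda_v$ vanish at vertices of degree $2$ and lie in $W\rho$ at the leaves. Hence \eqref{eq:block} gives
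\begin{equation}
\label{eq:Ztheta}
Z^\theta(q)=q^{\gamma|\rho|^2}\frac{1}{|W|^n}\sum_{\xi\in W^V}\sum_{\lambda\in\h_N^V}f^\theta_\xi(\lambda)\,q^{\|\lambda\|^2/2}.
\end{equation}
Here $f^\theta_\xi(\lambda)$ are the coefficients of the expansion of $f^\theta$ in the chambers $\xi$, and
\[
\gamma:=-\frac12(3s+\mathrm{tr}\,B)+\frac12\sum_uc_u,
\qquad
\|\lambda\|^2:=\sum_{v,w\in V}(A^{-1})_{vw}\langle\lambda_v,\lambda_w\rangle.
\]

\begin{lemma}
\label{lem:Psi}
The functions $\Psi_\vartheta$ have the following properties.
\begin{enumerate}[(i)]
\item One has $\Psi_{\vartheta^{-1}}(-x)=\Psi_\vartheta(x)$. Hence $f^\theta(x)$ is invariant under permutations of the pairs $(x^i,\theta_i)$.
\item Let $\varepsilon\in\{\pm1\}^V$. As all $\varepsilon_v\re x_v\to+\infty$, one has
\[
\Psi_\vartheta(x)\,e^{\sum_v\varepsilon_v\chi_vx_v/2}\longrightarrow\pm\vartheta(\kappa_\varepsilon),
\]
where the sign and $\kappa_\varepsilon\in H$ do not depend on $\vartheta$.
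\item For $\vartheta\neq 1$, the restriction of $\Psi_\vartheta/\Psi_1$ to a generic line through $0$ has a pole of order at least $2$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from $1-\zeta e^{-x}=-\zeta e^{-x}(1-\zeta^{-1}e^{x})$, the identity $\sum_v(2-\deg v)=2$, and the formula for $2\kappa$.

For (iii), the order of vanishing of $\Psi_\vartheta$ at $0$ is the sum of $2-\deg v$ over the vertices with $\vartheta(g_v)=1$. For $\vartheta=1$ this is $2$. For $\vartheta\neq1$, these vertices span a union of proper subtrees, and a subtree with $e$ outgoing edges contributes $2-e$. The relation $\sum_wB_{vw}g_w=0$, at the vertex $v$ of the subtree on an outgoing edge, shows that $e\geq2$. Hence the order is at most $0$.
\end{proof}

From here to the end of \S\ref{sec:recon} we assume (i) in Theorem \ref{thm:main}. We identify $H'$ with $H$ through $\Phi$ and take $\mathfrak{s}'_0:=\Phi(\mathfrak{s}_0)$, so that
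\begin{equation}
\label{eq:hyp}
Z^\theta=Z'^{\,\theta}\qquad\mbox{for all $N\geq2$ and $\theta\in\widehat{H}^N$.}
\end{equation}

\section{Gaussian integrals}
\label{sec:integrals}

Here we convert \eqref{eq:hyp} into an identity of convergent integrals, and we show that $\Gamma'$ is of general type.

\subsection{From series to integrals}
Give $\h_N^V$ the quadratic form $\sum A_{vw}\langle x_v,x_w\rangle$ and the corresponding Lebesgue measure $dx$. Let $d:=n(N-1)$ and
\[
\mathsf{N}_t(x):=(2\pi t)^{-d/2}\exp\Big(-\frac{1}{2t}\sum_{v,w}A_{vw}\langle x_v,x_w\rangle\Big).
\]
Write $\mathsf{v.p.}\!\int$ for the average over $\xi\in W^V$ of the integrals over $\h_N^V+\ii\epsilon(\xi_v\rho)_v$, with $\epsilon>0$ small. These contours avoid the poles of $f^\theta$, which lie on hyperplanes $x_{v,i}-x_{v,j}\in\frac{2\pi\ii}{|H|}\Z$. For $t>0$, define
\[
I^\theta(t):=\mathsf{v.p.}\!\int\mathsf{N}_t(x)f^\theta(x)\,dx.
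\]

\begin{lemma}
\label{lem:watson}
If $\Gamma'$ has a node, then $e^{\gamma|\rho|^2t}I^\theta(t)=e^{\gamma'|\rho|^2t}I'^{\,\theta}(t)$ for all $t>0$. If it has none, then $I^\theta(t)$ is a finite linear combination of real exponentials.
\end{lemma}

\begin{proof}
Let $K(\tau)$ be the average over $\xi$ of the integrals of $\mathsf{N}_1(u)f^\theta(\tau u)$ over $\h_N^V+\ii(\xi_v\rho)_v$. For small $\tau>0$, one has $K(\tau)=I^\theta(\tau^2)$. For $\tau\in\ii\R_{>0}$, a chamber expansion of $f^\theta(\tau u)$ converges uniformly on each contour. Integrating it term by term and using \eqref{eq:Ztheta} gives
\begin{equation}
\label{eq:KZ}
e^{\gamma|\rho|^2\tau^2}K(\tau)=Z^\theta(e^{\tau^2})\qquad\mbox{for $\tau\in\ii\R_{>0}$}.
\end{equation}

Write $f^\theta=F/P$, where $P$ is a product of forms $x_{v,i}-x_{v,j}$ and $F$ is holomorphic near $0$ with homogeneous parts $F_j$. On the contours, $|P(u)|\geq1$. Let $\mathcal{S}$ be the sector $|\arg\tau|\leq\pi/3$, $0<|\tau|\leq\epsilon$. For $\tau\in\mathcal{S}$, the point $\tau u$ stays away from the poles of $F$, so $|F(\tau u)|\leq Ce^{C|\tau u|}$. Together with the Cauchy estimates near $0$, this gives
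\[
\Big|F(\tau u)-\sum_{j<k}F_j(\tau u)\Big|\leq C^{k+1}|\tau u|^ke^{C|\tau u|}\qquad\mbox{for all $k$}.
\]
Thus $\tau^{\deg P}K(\tau)$ has an asymptotic power series in $\mathcal{S}$ whose $k$-th remainder is at most $C^{k+1}|\tau|^k\sqrt{k!}$, for a larger $C$. The same series is asymptotic along $\ii\R_{>0}$. Indeed, there $F(\tau u)$ is polynomially bounded in $|\tau|^{-1}$ and $|u|$, and the region $|\tau u|\geq c$ has exponentially small Gaussian mass.

By \eqref{eq:hyp} and \eqref{eq:KZ}, the function $e^{\gamma|\rho|^2\tau^2}K-e^{\gamma'|\rho|^2\tau^2}K'$ has zero asymptotic series. Optimizing over $k$ shows that it is $O(e^{-c/|\tau|^2})$ in $\mathcal{S}$. A holomorphic function with this decay in a sector of opening larger than $\pi/2$ vanishes, by Watson's theorem \cite[\S8.11]{Har}. The first statement follows, since both sides are analytic in $t>0$.

If $\Gamma'$ has no node, then $Z'^{\,\theta}$ is a finite sum of powers of $q$. The same argument applies with the entire function $Z'^{\,\theta}(e^{\tau^2})$ in place of $e^{\gamma'|\rho|^2\tau^2}K'$.
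\end{proof}

\subsection{Growth}
Let $\Delta(x):=\prod_{i<j}(x_i-x_j)$. One has
\[
f^1(x)=\prod_{v\in V}\Delta(x_v)^{2-d_v}J_v(x_v),
\]
where each $J_v$ is $W$-invariant and positive on $\h_N$. Extend $W$-invariant functions on $\h_N$ to conjugation-invariant functions on traceless Hermitian matrices. Let $(X_v)_{v\in V}$ be a tuple of such matrices, Gaussian with density proportional to $\exp(-\frac12\sum A_{vw}\mathrm{tr}\,X_vX_w)$.

\begin{lemma}
\label{lem:matrix}
One has $I^1(t)=C\,t^{\binom N2}\,\mathbb{E}\prod_vJ_v(\sqrt t\,X_v)$ for a constant $C>0$.
\end{lemma}

\begin{proof}
We allow the $J_v$ to be any invariant functions which are holomorphic of at most exponential growth on a tube around $\h_N$, and argue by induction on $n$. For $n=1$, this is the Weyl integration formula.

Otherwise choose a node $w$ with $d_w=1$, adjacent to $v$. The integrand has no pole in $x_w$ near $\h_N$, so the contour of $x_w$ can be moved to $\h_N$. Conditionally on the other variables, $x_w$ is an isotropic Gaussian centered at $bx_v$, where $b=-A_{vw}/A_{ww}>0$. The same holds for the matrices, with the same variance. For standard Gaussians $\zeta$ on $\h_N$ and $\Xi$ on matrices, Harish-Chandra's formula for the radial part of the Laplacian \cite{HC} gives
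\[
\mathbb{E}\,(\Delta J_w)(y+c\zeta)=\Delta(y)\,\mathbb{E}\,J_w(y+c\,\Xi).
\]
So integrating out $w$ produces the factor $b^{\binom N2}\Delta(x_v)$, which lowers $d_v$ by one, and multiplies $J_v$ by the same invariant function on both sides.
\end{proof}

\begin{proposition}
\label{prop:I}
The tree $\Gamma'$ is of general type, $n=n'$, and $I^\theta=I'^{\,\theta}$ for all $N$ and $\theta$.
\end{proposition}

\begin{proof}
We compare orders of magnitude as $t\to\infty$. The density of $(X_v)$ is bounded above and below by multiples of product Gaussian densities, so we can estimate the nodes separately. If $\chi_v>0$, then $J_v$ is integrable and contributes $t^{-(N^2-1)/2}$. Hence
\[
I^1(t)\asymp t^{\binom N2-n(N^2-1)/2},
\]
and this exponent is negative. By Lemma \ref{lem:watson}, this excludes case (a) of \S\ref{sec:plumb} for $\Gamma'$.

In case (b), one has $\psi'_{v,1}(x)\asymp\frac{x^2}{1+x^2}e^{|\chi'_vx|/2}$ on $\R$. Then $I'^{\,1}(t)\asymp e^{ct}$ for some $c\geq0$, which is excluded as well.

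In case (c), let $n_0$ be the number of nodes with $\chi'_v=0$. At such a node $\psi'_{v,1}(x)=\tanh(x/4)$. It contributes $t^{-N(N-1)/4}$, because $1/|\Delta|$ has finite Gaussian expectation on matrices. Comparing powers of $t$ gives $n(N+1)=(n'-n_0)(N+1)+n_0N/2$ for all $N$. This forces $n_0=0$, a contradiction.

Thus $\Gamma'$ is of general type, and the comparison gives $n=n'$ and $\gamma=\gamma'$.
\end{proof}

\subsection{The Laplace transform}
\label{sec:laplace}
Let $E$ be the space $\h_N^V$ with the dual norm $\|\lambda\|$. Since all $\chi_v>0$, the function $f^\theta$ decays exponentially along the contours. Hence
\[
L^\theta(\lambda):=\mathsf{v.p.}\!\int f^\theta(x)\,e^{\langle\lambda,x\rangle}\,dx
\]
is holomorphic near $\ii E$. Writing $\mathsf{N}_t$ as a Fourier integral, one has
\begin{equation}
\label{eq:IL}
I^\theta(t)=(2\pi)^{-d}\int_Ee^{-t\|\lambda\|^2/2}L^\theta(\ii\lambda)\,d\lambda.
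\end{equation}

Split each contour according to the chambers containing the real parts of the $x_v$. This writes $L^\theta$ as a finite sum of \textit{chamber terms}, each of which comes with a maximal chain of subsets at every node. Let $\mathsf{a}:=\prod_ua_u$.

\begin{lemma}
\label{lem:poles}
Each chamber term extends meromorphically to $E\otimes\C$. Its poles are simple and lie on the hyperplanes
\begin{equation}
\label{eq:poles}
\langle\lambda_v,\omega_T\rangle=\frac{\chi_v}{2}|T|(N-|T|)+\frac{m}{\mathsf{a}},\qquad m\in\Z_{\geq0},
\end{equation}
with $T$ in the chain at $v$.
\end{lemma}

\begin{proof}
Write $\re x_v=\sum_Tu_{v,T}\,\omega_T$ with $u_{v,T}\geq0$. By \eqref{eq:psi}, $f^\theta$ is the product of $\exp(-\sum\frac{\chi_v}2|T|(N-|T|)u_{v,T})$ and a function $F$ of the variables $e^{-u_{v,T}/\mathsf{a}}$. Thanks to the imaginary shift, $F$ is analytic near the closed unit cube. So the chamber term is a Mellin transform of $F$, times an exponential in $\lambda$. Taylor's formula in each variable gives the continuation. It also shows that taking a residue along \eqref{eq:poles} amounts to taking the $m$-th Taylor coefficient of $F$ in the corresponding variable.
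\end{proof}

\section{Averages and residues}
\label{sec:average}

The identity \eqref{eq:IL} sees only the average of $L^\theta$ over the orthogonal group. Here we show that such an average determines sums of iterated residues.

Let $E$ be any Euclidean space of dimension $d$. A meromorphic function on $E\otimes\C$ has \textit{normal crossings} if, in some real linear coordinates $\ell_1,\dots,\ell_d$, its poles are simple and lie on a locally finite set of hyperplanes $\ell_k=c$ with $c\in\R$. Let $\mathcal{L}(E)$ be the space of finite sums of such functions. Its elements are locally integrable on $E\otimes\C$, and so are their averages
\[
\overline{F}(z):=\int_{O(E)}F(gz)\,dg.
\]
We regard $\overline{F}$ as an $O(d)$-invariant function on $\C^d$, defined almost everywhere.

The \textit{foot} of an affine subspace of $E$ is its point closest to $0$. Let $\Pi=\{\langle\nu,z\rangle=h\}$ be a real hyperplane, with $|\nu|=1$ and $h>0$. Define
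\[
\Res_\Pi F:=\big[(h-\langle\nu,z\rangle)F(z)\big]\big|_{\Pi\otimes\C}.
\]
Taking the foot of $\Pi$ as origin, this is an element of $\mathcal{L}(\nu^\perp)$. Let $\partial_hF\in\mathcal{L}(\R^{d-1})$ be the sum of these residues over all $\Pi$ at distance $h$ from $0$, with each $\nu^\perp$ identified isometrically with $\R^{d-1}$.

A \textit{flag} is a chain of affine subspaces $E=E_0\supset\dots\supset E_m$, with $E_j$ of codimension $j$. Its \textit{steps} are the distances between consecutive feet. For $\mathbf{h}=(h_1,\dots,h_m)\in\R_{>0}^m$, the function $\partial_{\mathbf{h}}F:=\partial_{h_m}\cdots\partial_{h_1}F$ is the sum of the iterated residues of $F$ along all flags with steps $\mathbf{h}$. Its average does not depend on the chosen isometries.

\begin{theorem}
\label{thm:average}
For $F\in\mathcal{L}(E)$, the average $\overline{F}$ is holomorphic near $0$. If it vanishes near $0$, then $\overline{F}=0$ and $\overline{\partial_{\mathbf{h}}F}=0$ for all $\mathbf{h}$.
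\end{theorem}

\begin{proof}
Take $E=\R^d$ and write $z=(z_1,z')$. As a current, $\overline{\partial}F$ is a locally finite sum over the polar hyperplanes. After a rotation taking $\Pi$ to $\{z_1=h\}$, the term of $\Pi$ is
\[
-\pi\,(\Res_\Pi F)(z')\,\delta(z_1-h)\,d\overline{z}_1.
\]
The term of a hyperplane through $0$ has the same form. It is odd under the reflection in that hyperplane, so its average vanishes. Let $\mathrm{Av}$ denote the average of currents over $O(d)$. Averaging first over $O(d-1)$, we obtain
\begin{equation}
\label{eq:dbar}
\overline{\partial}\,\overline{F}=-\pi\sum_{h>0}\mathrm{Av}\Big(\overline{\partial_hF}(z')\,\delta(z_1-h)\,d\overline{z}_1\Big).
\end{equation}
The sum is over a discrete set, and the term of $h$ is supported in $|\re z|\geq h$. This proves the first statement.

Now assume that $\overline{F}$ vanishes near $0$. It suffices to show that $\overline{\partial_hF}=0$ for all $h>0$. Indeed, $\overline{F}$ is then entire by \eqref{eq:dbar}, hence zero, and we can iterate. We argue by induction on $d$, the case $d=0$ being trivial.

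Suppose that $h$ is minimal with $G:=\overline{\partial_hF}\neq0$. By \eqref{eq:dbar}, $\overline{F}$ is holomorphic on the tube $|\re z|<h$, so it vanishes there. If $d=1$, then $\overline{F}$ is meromorphic with a pole at $h$, a contradiction. Let $d\geq2$. By induction, $G$ is a nonzero invariant holomorphic function near $0$. Thus
\[
G(z')=c\,(z'\cdot z')^k+\mbox{higher order terms},\qquad c\neq0.
\]
Choose a smooth radial cutoff $\beta(z')$, equal to $1$ near $0$ and supported where $G$ is holomorphic. Set
\[
F_0(z):=\frac{\beta(z')G(z')}{h-z_1},\qquad
\Omega:=\big\{z : \big||\re z|-h\big|<\epsilon,\ |\im z|<\epsilon\big\}.
\]
For small $\epsilon$, one has $\beta=1$ near $\overline{\Omega}\cap\{z_1=h\}$, and the terms of \eqref{eq:dbar} with larger $h$ vanish on $\Omega$. As $\Omega$ is $O(d)$-invariant, it follows that $\overline{\partial}(\overline{F}-\overline{F_0})$ is smooth on $\Omega$. By elliptic regularity, so is $\overline{F}-\overline{F_0}$. Since $\overline{F}$ vanishes on the tube, every derivative of the function $t\mapsto\overline{F_0}(t,0,\dots,0)$ stays bounded as $t\uparrow h$.

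On the other hand, this function is a nonzero multiple of
\[
\int_{-1}^1\frac{b\left(t^2(1-u^2)\right)}{h-tu}\,(1-u^2)^{\frac{d-3}2}\,du,
\]
where $b$ is smooth and $b(y)=cy^k+O(y^{k+1})$. Differentiate $j>k+d$ times in $t$ and substitute $1-u=(h-t)y$. The term in which all derivatives fall on the denominator is asymptotic to a nonzero multiple of
\[
(h-t)^{k+\frac{d-1}2-j-1}\int_0^\infty\frac{y^{k+\frac{d-3}2}}{(1+hy)^{j+1}}\,dy,
\]
which is unbounded. Every $t$-derivative of the numerator is $O((1-u^2)^k)$, so the other terms are of smaller order. This is a contradiction.
\end{proof}

\begin{corollary}
\label{cor:res}
For all $N$, $\theta$, and $\mathbf{h}$, one has $\overline{L^\theta}=\overline{L'^{\,\theta}}$ and $\overline{\partial_{\mathbf{h}}L^\theta}=\overline{\partial_{\mathbf{h}}L'^{\,\theta}}$. Moreover, $\overline{L^1}\neq0$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:I}, the spaces $E$ and $E'$ are isometric. By \eqref{eq:IL} and the uniqueness of Laplace transforms, $L^\theta$ and $L'^{\,\theta}$ have the same spherical means on $\ii E$. Hence their averages agree near $0$. By Lemma \ref{lem:poles}, Theorem \ref{thm:average} applies to their difference. The last statement holds since $I^1>0$ by Lemma \ref{lem:matrix}.
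\end{proof}

\section{Flags in large rank}
\label{sec:flags}

Here we choose steps $\mathbf{h}$ for which $\partial_{\mathbf{h}}L^\theta$ can be computed. The corresponding flags send a fixed number $r$ of the $N$ coordinates to infinity, one node at a time.

\subsection{Short orderings}
A \textit{signed ordering} $\phi$ consists of an ordering $v_1,\dots,v_n$ of the nodes and signs $\varepsilon_1,\dots,\varepsilon_n$. Let $A_\phi:=(\varepsilon_j\varepsilon_kA_{v_jv_k})_{j,k}$. Let $G=G_\phi$ be the lower triangular matrix with positive diagonal such that $G^tG=A_\phi^{-1}$, and set
\[
b_\phi:=\tfrac12(\chi_{v_1},\dots,\chi_{v_n})^t,\qquad y_\phi:=G_\phi b_\phi.
\]
Since $A$ is rational, one has $G_{jj}^2\in\Q$, and the $j$-th row of $G$ lies in $\Q\,G_{jj}$.

Let $y=(y_1,\dots,y_n)$ be the lexicographic minimum of $(|y_{\phi,1}|,\dots,|y_{\phi,n}|)$ over the signed orderings of \textit{both} trees. We call $\phi$ \textit{short} if it attains this minimum.

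\begin{lemma}
\label{lem:short}
All $y_j$ are positive, and $y_\phi=y$ for short $\phi$. Conversely, if $G_\phi b=y$ for some $\phi$ and some $b\in\R^n$ with $|b_j|\geq\chi_{v_j}/2$ for all $j$, then $b=b_\phi$ and $\phi$ is short.
\end{lemma}

\begin{proof}
Consider the box $\{|\ell_v|\leq\chi_v/2\}$ in $\R^V$ with the metric $A^{-1}$. Let $p_j$ be the foot of the subspace $\{\varepsilon_k\ell_{v_k}=\chi_{v_k}/2 \mbox{ for } k\leq j\}$. Then $y_{\phi,j}$ is the distance from $p_{j-1}$ to $p_j$, counted positively in the direction of increasing $\varepsilon_j\ell_{v_j}$.

We claim that if $|y_{\phi,k}|=y_k$ for $k\leq j$, then $p_j$ lies in the relative interior of the corresponding face of the box. This holds for $j=0$. Assume it for $j-1$. Then $y_{\phi,j}>0$, and by minimality the $j$-th wall is a wall of that face nearest to $p_{j-1}$. The ball of radius $y_j$ around $p_{j-1}$ in the span of the face lies in the face and touches this wall at $p_j$. No other wall can pass through $p_j$, since it would cut the ball. The claim and the first statement follow.

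For the converse, assume that $b_k=\chi_{v_k}/2$ for $k<j$. Then $y_{\phi,k}=y_k$ for $k<j$, so $p_{j-1}$ is interior. As $y_j>0$, the number $b_j$ exceeds $\varepsilon_j\ell_{v_j}(p_{j-1})$, which exceeds $-\chi_{v_j}/2$. Hence $b_j\geq\chi_{v_j}/2$, and so $y_j\geq y_{\phi,j}>0$. Minimality forces equality, that is, $b_j=\chi_{v_j}/2$.
\end{proof}

Fix a multiple $r\geq3$ of $2|H|$. For $\theta\in\widehat{H}^r$ and $z=(z_1,\dots,z_n)\in\h_r^n\otimes\C$, define
\[
\Sigma^\theta(z):=\sum_{\phi}\sum_{\sigma\in\mathbb{S}_r^n}f^\theta\big(x^{\phi,\sigma}\big),
\qquad\mbox{where }x^{\phi,\sigma}_{v_j}:=\varepsilon_j\sum_{k\geq j}G_{kj}\,\sigma_kz_k.
\]
The first sum is over the short signed orderings of $\Gamma$, and at this stage it could be empty. The main result of this section is:

\begin{theorem}
\label{thm:Sigma}
One has $\Sigma^\theta=\Sigma'^{\,\theta}$ for all $\theta\in\widehat{H}^r$.
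\end{theorem}

\subsection{The choice of steps}
Expand the term $(\phi,\sigma)$ of $\Sigma^\theta$ in the region where all $\varepsilon_j\sigma_j^{-1}x_{v_j}$ are dominant. For $w\in\h_r^n$, let $C^\theta(w)$ be the sum over $(\phi,\sigma)$ of the coefficients of $e^{-\langle w,z\rangle}$. It vanishes unless
\begin{equation}
\label{eq:wrat}
w_j\in y_j\Q^r\qquad\mbox{for all $j$}.
\end{equation}
Define the nonzero polynomial
\[
\mathsf{p}(w):=\prod_{j=1}^n\prod_{a=1}^{r-1}\Big(\sum_{b\leq a}w_{j,b}-a(r-a)y_j\Big).
\]
Fix $w$ satisfying \eqref{eq:wrat} and $\mathsf{p}(w)\neq0$. For $1\leq j\leq n$ and $1\leq a\leq r$, set
\begin{align}
\label{eq:steps}
\begin{split}
m_{j,a}&:=(N-r)y_j+w_{j,a},\\
h_{j,a}&:=\sqrt{\frac{N-a+1}{N-a}}\,\Big(m_{j,a}+\frac1{N-a+1}\sum_{b<a}m_{j,b}\Big).
\end{split}
\end{align}
For large $N$ these numbers are positive. Let $\mathbf{h}$ be the sequence of the $h_{j,a}$ in lexicographic order. We refer to the steps $(j,1),\dots,(j,r)$ as \textit{round} $j$.

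A flag \textit{contributes} if it has steps $\mathbf{h}$ and is cut out successively by polar hyperplanes \eqref{eq:poles} of one chamber term. All other flags give zero in $\partial_{\mathbf{h}}L^\theta$. This notion does not depend on $\theta$.

\subsection{The contributing flags}

\begin{lemma}
\label{lem:pin}
There are arbitrarily large multiples $N$ of $2|H|$ with the following property for both trees. For each contributing flag, there are an ordering $v_1,\dots,v_n$ of the nodes, a set $S\subset\{1,\dots,N\}$ of size $r$, and bijections $\sigma_j\colon\{1,\dots,r\}\to S$, such that step $(j,a)$ fixes the coordinate $\lambda_{v_j,\sigma_j(a)}$.
\end{lemma}

\begin{proof}
\textit{Step 1: Finitely many types.}
The last foot of a contributing flag has norm $O(N)$. A hyperplane \eqref{eq:poles} is at distance at least $\frac{\chi_v}2\sqrt{N|T|(N-|T|)/A_{vv}}$ from $0$. So for each hyperplane used, either $T$ or its complement has size bounded independently of $N$. We replace $T$ by this small set.

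Give $\R^N\otimes\R^V$ the product of the standard form and $A$, and let $\mathsf{S}\colon\R^N\otimes\R^V\to\R^V$ be the sum of the $N$ components. At a given stage of the flag, let $U$ be the span of the vectors $\one_T\otimes e_v$ for the hyperplanes used so far. Let $\mu_1,\mu_2,\dots$ be the nonzero eigenvalues of the quadratic form $|\mathsf{S}(\cdot)|^2$ on $U$. We call them the \textit{spectrum} of the stage. Their number is the rank of $\mathsf{S}$ on $U$, which is the number of nodes used so far.

By \eqref{eq:omega}, the Gram determinant of the linear forms $\langle\lambda_v,\omega_T\rangle$ used so far is
\[
P(N)=c\prod_i\Big(1-\frac{\mu_i}{N}\Big),
\]
where $c\in\Q_{>0}$ is the Gram determinant of the vectors $\one_T\otimes e_v$. As the sets $T$ are bounded, only finitely many rational functions $P\in\Q(N)$ occur.

\smallskip
\textit{Step 2: The spectrum.}
Let $P_-$ and $P_+$ be the functions before and after step $(j,a)$. The new linear form has squared norm $P_+(N)/P_-(N)$ on the previous subspace. The hyperplanes and the feet are rational, so $h_{j,a}^2P_+(N)/P_-(N)$ is a rational square. By \eqref{eq:wrat} and \eqref{eq:steps}, so is
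\begin{equation}
\label{eq:square}
y_j^2\cdot\frac{N-a+1}{N-a}\cdot\frac{P_+(N)}{P_-(N)}.
\end{equation}
We now use Hilbert's irreducibility theorem \cite[Ch.~3]{Ser} in the following form: given finitely many non-squares in $\Q(N)$, every arithmetic progression contains arbitrarily large integers at which none of them takes a square value. Choosing $N$ in this way, we may assume that \eqref{eq:square} is a square in $\Q(N)$.

By Cauchy interlacing, the positive zeros and poles of $P_+/P_-$ are simple and alternate, and the largest of them is a zero. Hence $P_+/P_-$ is a constant multiple of $(N-a)/(N-a+1)$. By induction, the spectrum after step $(j,a)$ is
\begin{equation}
\label{eq:spectrum}
(\underbrace{r,\dots,r}_{j-1},a).
\end{equation}

\smallskip
\textit{Step 3: The subsets.}
Write $U=\bigoplus_vU_v\otimes e_v$. The subsets used at $v$ come from one chain. So $U_v$ has a basis of indicator vectors of disjoint \textit{blocks}, whose union we call $T_v$. The vector $\one_{T_v}\otimes e_v$ has Rayleigh quotient $|T_v|$. Thus $\dim U_v\leq|T_v|\leq r$ by \eqref{eq:spectrum}.

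After round $j$, one has $\dim U=rj$, and exactly $j$ nodes have been used. So at each of them $T_v$ consists of $r$ blocks of size one. It follows that round $j$ takes place at a single new node $v_j$.

At the end, $\one_{T_v}\otimes e_v$ has the largest possible Rayleigh quotient $r$, so it is an eigenvector. Pairing it with $\one_{T_w}\otimes e_w$ gives $r^2A_{vw}=r\,|T_v\cap T_w|\,A_{vw}$. Hence $T_v=T_w$ for adjacent nodes, and all these sets equal one set $S$.

Finally, consider the stage after step $(j,a)$. Let $e$ be the component of $e_{v_j}$ orthogonal to $e_{v_1},\dots,e_{v_{j-1}}$. Then $U$ is the orthogonal sum of $\R^S\otimes\mathrm{span}(e_{v_1},\dots,e_{v_{j-1}})$ and $U_{v_j}\otimes e$, so its spectrum is $(r,\dots,r,|T_{v_j}|)$. Thus $|T_{v_j}|=a=\dim U_{v_j}$, and each step adds one block of size one.
\end{proof}

From now on $N$ is as in Lemma \ref{lem:pin} and large in terms of $w$. For $m\in\R^r$, let $\sigma_jm\in\R^S$ be the vector with entry $m_a$ at $\sigma_j(a)$. Let $\ell_v\in\R^S$ be the vector of values of the coordinates $\lambda_{v,i}$ fixed by the flag.

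\begin{lemma}
\label{lem:values}
For each contributing flag, there are signs making its ordering a short signed ordering $\phi$, such that
\begin{equation}
\label{eq:values}
\varepsilon_j\ell_{v_j}=(N-r)\frac{\chi_{v_j}}2\,\one_S+\sum_k(G_\phi^{-1})_{jk}\,\sigma_kw_k.
\end{equation}
Conversely, for all $S$, short $\phi$, and $\sigma$, these values define a flag with steps $\mathbf{h}$.
\end{lemma}

\begin{proof}
Let $G$ be the matrix of the ordering with all signs positive. The map $\lambda\mapsto(\sum_kG_{jk}\lambda_{v_k})_j$ is an isometry $E\cong\h_N^n$. In these coordinates, step $(j,a)$ fixes the entry $\sigma_j(a)$ of the $j$-th factor, at a value which we call $l_{j,a}$. When $a-1$ entries of a vector in $\h_N$ are fixed, the remaining entries of the foot are all equal. Hence the step has length
\[
\sqrt{\frac{N-a+1}{N-a}}\,\Big|l_{j,a}+\frac1{N-a+1}\sum_{b<a}l_{j,b}\Big|.
\]

We claim that the sign inside the absolute value is constant in each round. Suppose that it equals $\varepsilon$ in the first $a$ steps of round $j$, and $-\varepsilon$ in the next one. By \eqref{eq:steps}, one has $\varepsilon l_{j,b}=m_{j,b}$ for $b\leq a$, and
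\[
-\varepsilon\, l_{j,a+1}=(N-r+2a)y_j+w_{j,a+1}+\frac{2}{N-a}\Big(\sum_{b\leq a}w_{j,b}-a(r-a)y_j\Big).
\]
By \eqref{eq:poles}, the entries of the $\ell_v$ lie in $\frac1{2\mathsf{a}}\Z$. So the $l_{j,b}$ lie in a discrete subgroup of $\R$ which depends only on the ordering. Since $l_{j,1}=\pm m_{j,1}\neq0$, we can enlarge it to a discrete subgroup, independent of $N$, containing $y_j$ and the entries of $w_j$. The last term in the display then lies in this subgroup. But it is nonzero because $\mathsf{p}(w)\neq0$, and it tends to $0$ with $1/N$. This proves the claim.

Let $\varepsilon_j$ be the sign of round $j$, and let $\phi$ be the resulting signed ordering. Then $(G_\phi)_{jk}=\varepsilon_j\varepsilon_kG_{jk}$, and the condition on the steps becomes
\[
\sum_k(G_\phi)_{jk}\,\varepsilon_k\ell_{v_k}=\sigma_jm_j\qquad\mbox{for all $j$}.
\]
With $b:=G_\phi^{-1}y$, this reads
\[
\varepsilon_j\ell_{v_j}=(N-r)\,b_j\one_S+\sum_k(G_\phi^{-1})_{jk}\,\sigma_kw_k.
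\]
The first hyperplane of round $j$ fixes one coordinate at a value of absolute value at least $\chi_{v_j}(N-1)/2$. Since $b$ takes finitely many values and $N$ is large, one has $|b_j|\geq\chi_{v_j}/2$. Now Lemma \ref{lem:short} gives the first statement. The converse follows by reading the computation backwards.
\end{proof}

\subsection{The residues}
For $\theta\in\widehat{H}^N$, let $\theta_S$ and $\theta_{S^c}$ be its restrictions to $S$ and to the complement of $S$.

\begin{lemma}
\label{lem:residue}
One has
$\displaystyle\overline{\partial_{\mathbf{h}}L^\theta}=\sum_{|S|=r}C^{\theta_S}(w)\,\overline{L^{\theta_{S^c}}}$.
\end{lemma}

\begin{proof}
Consider the flag of $(S,\phi,\sigma)$. All entries of $\varepsilon_j\ell_{v_j}$ are positive, and so are the right-hand sides of \eqref{eq:poles}. Hence the only chamber terms with a residue along this flag are those in which the $r$ largest entries of $\varepsilon_j\re x_{v_j}$ are at $\sigma_j(1),\dots,\sigma_j(r)$, in this order.

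By the proof of Lemma \ref{lem:poles}, the iterated residue of such a term is computed as follows. One expands $f^\theta e^{\langle\lambda,x\rangle}$ along the $rn$ edges of the chamber which separate these entries, keeps the term which is constant along these edges, and integrates it over the quotient chamber in $\h_{N-r}^V$. No further constant appears. Indeed, the volume spanned by these edges is the product of the norms of the corresponding linear forms on the successive subspaces of the flag. Also, each of these forms increases from one foot to the next, since the sign of round $j$ is $\varepsilon_j$.

As each $w_k$ has sum zero, \eqref{eq:values} shows that the entries of $\varepsilon_j\ell_{v_j}$ add up to $\chi_{v_j}r(N-r)/2$. This is the case $m=0$ of \eqref{eq:poles}. So each factor $\Psi_{\theta_i/\theta_k}(x^i-x^k)$ with $i\in S$ and $k\notin S$ enters only through its leading term. By Lemma \ref{lem:Psi}(ii), the product of the leading coefficients is
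\[
(\pm1)^{r(N-r)}\prod_{i\in S}\theta_i(\kappa_\varepsilon)^{N-r}\prod_{k\notin S}\theta_k(\kappa_\varepsilon)^{-r}=1,
\]
because $2|H|$ divides $r$ and $N$. The leading exponentials cancel the contribution of the first summand of \eqref{eq:values} to $e^{\langle\lambda,x\rangle}$.

The factors with both indices in $S$ form $f^{\theta_S}$. By \eqref{eq:values}, they contribute the coefficient of $e^{-\langle w,z\rangle}$ in the term $(\phi,\sigma)$ of $\Sigma^{\theta_S}$. The remaining factors form $f^{\theta_{S^c}}$. The contours project uniformly to the contours for $\h_{N-r}^V$, so summing over the quotient chambers and averaging over the contours gives $L^{\theta_{S^c}}$. The statement follows by summing over $(S,\phi,\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sigma}]
We first show that $C^\theta(w)=C'^{\,\theta}(w)$ for our fixed $w$, by induction on the number of nontrivial entries of $\theta\in\widehat{H}^r$. Both sides are symmetric in these entries, by Lemma \ref{lem:Psi}(i). Extend $\theta$ by trivial characters to $\widetilde{\theta}\in\widehat{H}^N$. Lemma \ref{lem:residue} and Corollary \ref{cor:res}, for $N$ and for $N-r$, give
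\[
\sum_{|S|=r}\Big(C^{\widetilde{\theta}_S}(w)-C'^{\,\widetilde{\theta}_S}(w)\Big)\,\overline{L^{\widetilde{\theta}_{S^c}}}=0.
\]
The sets $S$ which miss a nontrivial entry contribute zero by induction. Each of the others contributes $(C^\theta(w)-C'^{\,\theta}(w))\,\overline{L^1}$. Since $\overline{L^1}\neq0$, the claim follows.

Thus $\mathsf{p}(w)(C^\theta(w)-C'^{\,\theta}(w))=0$ for every $w$. In other words, the operator $\mathsf{p}(-\partial_z)$ kills the formal sum of the expansions of the terms of $\Sigma^\theta-\Sigma'^{\,\theta}$. After applying the operator, each term is still a rational function of exponentials. Multiplying by a common denominator turns each expansion into the corresponding numerator. Hence $\mathsf{p}(-\partial_z)(\Sigma^\theta-\Sigma'^{\,\theta})=0$ as a meromorphic function.

On a generic imaginary translate of $\h_r^n$, the function $\Sigma^\theta-\Sigma'^{\,\theta}$ is a Schwartz function. Its Fourier transform is killed by a nonzero polynomial, so it vanishes.
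\end{proof}

\section{Reconstruction of the plumbing tree}
\label{sec:recon}

Here we extract the functions $\Psi_\vartheta$ from Theorem \ref{thm:Sigma}, and then prove Theorems \ref{thm:recon} and \ref{thm:main}.

\subsection{Separation of the terms}
Fix $c>0$. Let $\mathcal{R}_r$ be the space of rational functions $F$ of the exponentials $e^{c(x_a-x_b)}$, for $1\leq a,b\leq r$, with the following two properties. The poles of $F$ lie on hyperplanes $x_a-x_b\in\ii\R$. For each proper nonempty $T$, one has $F(x+t\one_T)\to0$ as $t\to\pm\infty$, locally uniformly for generic $x$.

\begin{lemma}
\label{lem:translates}
Let $s_\alpha\in\h_r$ be finitely many distinct real vectors, and let $F_\alpha\in\mathcal{R}_r$. If $\sum_\alpha F_\alpha(x+s_\alpha)=0$, then all $F_\alpha$ vanish.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. As a function of $x_r$, the term $\alpha$ has its poles at points $x_r=x_b+s_{\alpha,b}-s_{\alpha,r}+\ii\eta$ with $b<r$ and $\eta\in\R$. For generic $x_1,\dots,x_{r-1}$, two such poles coincide only if they have the same $b$, the same $\eta$, and the same value of $s_{\alpha,b}-s_{\alpha,r}$.

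Fix these three data, and take one coefficient of the principal part at that pole. This gives a relation among translates of functions in $\mathcal{R}_{r-1}$. The translations are distinct modulo the diagonal, because $s_{\alpha,b}-s_{\alpha,r}$ is fixed. By induction, all these coefficients vanish. So each $F_\alpha$ has no pole in $x_r$. It is periodic and tends to $0$ as $\re x_r\to\pm\infty$, hence it vanishes.
\end{proof}

For a short $\phi$, let $U_\phi$ be the unipotent matrix with entries $G_{kj}/G_{jj}$. For $u\in\C^n$, let $\Psi_{\phi,\vartheta}(u)$ be the value of $\Psi_\vartheta$ at the point $x_{v_j}=\varepsilon_jG_{jj}u_j$. With one variable $Y_\vartheta$ for each $\vartheta\in\widehat{H}$, define
\[
\mathsf{F}_{\phi,r}(u^1,\dots,u^r):=\sum_{\theta\in\widehat{H}^r}\;\prod_{a}Y_{\theta_a}\prod_{a<b}\Psi_{\phi,\theta_a/\theta_b}(u^a-u^b).
\]

\begin{proposition}
\label{prop:match}
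Let $k:=4|H|$. There are short signed orderings $\phi$ of $\Gamma$ and $\phi'$ of $\Gamma'$ such that $U_\phi=U_{\phi'}$ and $\mathsf{F}_{\phi,k}=\mathsf{F}'_{\phi',k}$.
\end{proposition}

\begin{proof}
Let $U$ be the unipotent matrix of some short signed ordering of one of the trees. Each term of $\Sigma^\theta-\Sigma'^{\,\theta}$ has the form
\[
\prod_{j=1}^nF_j(z_j+s_j),\qquad\mbox{where }s_j=\sum_{i>j}(U_\phi)_{ij}\,\sigma_j^{-1}\sigma_iz_i.
\]
Here $F_j\in\mathcal{R}_r$, and for each $j$ one constant $c$ serves all terms, since $G_{jj}\in\Q\,y_j$. Apply Lemma \ref{lem:translates} in $z_1$, for generic real $z_2,\dots,z_n$. It shows that the terms with a given linear map $s_1$ sum to zero. Within this group, keep $z_1+s_1$ fixed and repeat with $z_2$, and so on. We conclude that the terms with $s_j=\sum_{i>j}U_{ij}z_i$ for all $j$ sum to zero.

As $r\geq3$, no nontrivial permutation acts on $\h_r$ as a scalar. So these terms have $U_\phi=U$, and $\sigma_i=\sigma_j$ whenever $U_{ij}\neq0$. The nonzero entries of $U$ connect all indices, for otherwise $A_\phi$ would be block diagonal. Hence all $\sigma_j$ are equal. Multiplying by $\prod_aY_{\theta_a}$, summing over $\theta$, and using Lemma \ref{lem:Psi}(i), we obtain
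\begin{equation}
\label{eq:sumF}
\sum_{U_\phi=U}\mathsf{F}_{\phi,r}=\sum_{U_{\phi'}=U}\mathsf{F}'_{\phi',r}.
\end{equation}

Now take $r=km$ with $m\geq1$. Evaluate \eqref{eq:sumF} at the $m$ groups of points
\[
u^a-lt\,(1,\dots,1),\qquad 1\leq a\leq k,\quad 1\leq l\leq m,
\]
and let $t\to+\infty$. By Lemma \ref{lem:Psi}(ii), each factor $\Psi_{\phi,\vartheta}(u)$ between two groups is asymptotic to $\pm\vartheta(\kappa_\varepsilon)e^{-\langle\beta,u\rangle}$, where $\beta_j=G_{jj}\chi_{v_j}/2$. The vector $\beta=U^{-1}y$ is the same for all terms of \eqref{eq:sumF}. The signs and the characters cancel, since $2|H|$ divides $k$. After dividing by the common exponential, the limit is
\[
\sum_{U_\phi=U}\left(\mathsf{F}_{\phi,k}\right)^m=\sum_{U_{\phi'}=U}\left(\mathsf{F}'_{\phi',k}\right)^m\qquad\mbox{for all $m\geq1$}.
\]
These are power sums of nonzero elements of a field of characteristic zero, so the two multisets of elements agree. They are not empty, by the choice of $U$.
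\end{proof}

\subsection{The functions $\Psi_\vartheta$}

\begin{proof}[Proof of Theorem \ref{thm:recon}]
The tree $\Gamma'$ is of general type by Proposition \ref{prop:I}. Let $\phi$, $\phi'$, and $k$ be as in Proposition \ref{prop:match}. The coefficient of $Y_1^k$ gives
\begin{equation}
\label{eq:untw}
\prod_{a<b}\Psi_{\phi,1}(u^a-u^b)=\prod_{a<b}\Psi'_{\phi',1}(u^a-u^b).
\end{equation}
Sending $u^3,\dots,u^k$ to infinity one by one, we get $\Psi_{\phi,1}=\pm\Psi'_{\phi',1}$. Since all $a_u\geq2$, the nonzero poles of $\psi_{v,1}$ nearest to $0$ are $\pm2\pi\ii$. So $\Psi_{\phi,1}$ determines the diagonal of $G_\phi$. As $U_\phi=U_{\phi'}$, we conclude that $G_\phi=G_{\phi'}$, and hence $A_\phi=A'_{\phi'}$.

Identify $v_j$ with $v'_j$. The off-diagonal entries of $A$ and $A'$ are negative along bridges and zero elsewhere. It follows that $A=A'$ and that $\varepsilon_j\varepsilon'_j$ does not depend on $j$. Composing $\Phi$ with conjugation replaces $\Psi'_\vartheta(x)$ by $\Psi'_{\vartheta^{-1}}(x)=\Psi'_\vartheta(-x)$. So we may assume that $\varepsilon_j=\varepsilon'_j$ for all $j$. Comparing leading coefficients as all $x_v\to+\infty$, one has $\Psi_1=\Psi'_1$.

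Let $\vartheta\neq1$, and set $R:=\Psi_{\phi,\vartheta}/\Psi_{\phi,1}$. Take the coefficient of $Y_\vartheta Y_1^{k-1}$ and divide by \eqref{eq:untw}. By Lemma \ref{lem:Psi}(i), this gives
\begin{equation}
\label{eq:R}
\sum_{a=1}^k\prod_{b\neq a}R(u^a-u^b)=\sum_{a=1}^k\prod_{b\neq a}R'(u^a-u^b).
\end{equation}
Put $u^1=-u$, and $u^a=\epsilon t_ae$ for $a\geq2$, with a generic vector $e$ and generic scalars $t_a$. By Lemma \ref{lem:Psi}(iii), $R$ has a pole of order $p\geq2$ at $0$ along $e$. As $\epsilon\to0$, the left-hand side of \eqref{eq:R} equals $\epsilon^{-p(k-2)}\left(c\,R(u)+O(\epsilon)\right)$, where $c$ is a nonzero multiple of
\[
\sum_{a\geq2}\;\prod_{b\geq2,\,b\neq a}(t_a-t_b)^{-p}.
\]
This sum is not identically zero. Along $t_2=t_3$, it has a pole of order $p$ if $p$ is even. If $p$ is odd, it has a pole of order $p-1$ there, because $k\geq4$.

The same holds for $R'$, so $R'=\zeta R$ for a constant $\zeta$. By \eqref{eq:R}, one has $\zeta^{k-1}=1$. By Lemma \ref{lem:Psi}(ii), one has $\zeta^{|H|}=1$. Since $|H|$ divides $k$, we get $\zeta=1$. Hence $\Psi_\vartheta=\Psi'_\vartheta$.
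\end{proof}

\subsection{The tree}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An isomorphism of weighted trees preserves the series. So does conjugation, since \eqref{eq:integrand} is even and $x\mapsto-x$ permutes the chambers. Thus (ii) implies (i).

Assume (i), and normalize $\Phi$ as in Theorem \ref{thm:recon}. The leading coefficients of the $\Psi_\vartheta$ give $\kappa=\kappa'$, and then $\psi_{v,\vartheta}=\psi'_{v,\vartheta}$ for all $v$ and $\vartheta$. Taking logarithms in \eqref{eq:psi}, we find that the series
\[
\sum_{u\to v}\sum_{m\geq1}\frac{[mg_u]}{m}\,e^{-mx/a_u}-(\deg v-2)\sum_{m\geq1}\frac{[mg_v]}{m}\,e^{-mx},
\]
with coefficients in the group ring $\Q[H]$, is the same for both trees. Its first term gives the largest $a_u$ and the multiset of the corresponding classes $g_u$. Subtract the contributions of these legs and continue. We obtain a bijection of the leaves, compatible with the nodes, under which $a_u=a'_u$ and $g_u=g'_u$.

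Next we recover the legs. By \eqref{eq:block}, for two distinct leaves $u\to v$ and $u_1\to v_1$ one has
\[
\mathrm{lk}(g_u,g_{u_1})=\frac{(A^{-1})_{vv_1}}{a_ua_{u_1}},
\qquad
\mathrm{lk}(g_u,g_u)=\frac{(A^{-1})_{vv}}{a_u^2}+c_u.
\]
Root $\Gamma$ at $u$. The relation in $H$ at any other vertex expresses the class of its parent through its own class and those of its children. Hence $g_u$ is an integer combination of the classes of the other leaves. By the first formula, the linking forms of $M$ and $M'$ therefore agree on $(g_u,g_u)$. By the second, $c_u=c'_u$. So corresponding legs are equal.

Next we recover the bridges. If all strings at a node $v$ but at most one are known, then \eqref{eq:Avv} determines both the integer $B_{vv}$ and the slope of the remaining string, since this slope lies in $[0,1)$. Starting from the nodes with $d_v\leq1$ and moving inwards, we find that all bridges and all weights of nodes agree.

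Thus the bijections of nodes and leaves extend to an isomorphism $\Gamma\cong\Gamma'$. It induces $\Phi_*$, because the classes of the leaves generate $H$. It maps $[\mathbf{k}_\Gamma]$ to $[\mathbf{k}_{\Gamma'}]$, and so does $\Phi$, because $\Phi(\mathfrak{s}_0)=\mathfrak{s}'_0$ and $\kappa=\kappa'$. Hence it induces $\Phi$.
\end{proof}

\section{Examples}
\label{sec:examples}

We illustrate here the role of the $\Spinc$-structures, and the statement about symmetries.

\subsection{Two manifolds with the same total series}
Let $\Gamma_1$ and $\Gamma_2$ be the star-shaped trees with central weight $-2$ and the following legs, read from the center:
\begin{align*}
\Gamma_1&:\quad(-5),\quad(-2,-2,-2,-2),\quad(-2);\\
\Gamma_2&:\quad(-3,-2),\quad(-2,-3),\quad(-2).
\end{align*}
For both trees one has
\[
(a_u)=(5,5,2),\qquad A=\tfrac12,\qquad\chi_v=\tfrac1{10},\qquad\gamma=-\tfrac54,\qquad H\cong\Z/25.
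\]
By \eqref{eq:Ztheta}, the total series $Z^1=\sum_a\Zhat_a$ of the two manifolds are equal for every $N$. For $\theta=1$, the derivation of \eqref{eq:Ztheta} does not use type $A$, so they are in fact equal for every root lattice.

The trees are of general type and are not isomorphic. By Theorem \ref{thm:main}, no isomorphism of the $\Spinc$-structures matches the individual series. The difference lies in the classes of the three leaves, which are $(1,11,15)$ for $\Gamma_1$ and $(1,6,15)$ for $\Gamma_2$.

\subsection{Symmetries of the series}
Consider the two Seifert manifolds from \cite{GKS} with central weight $-1$ and three legs whose slopes at the center are $(\frac17,\frac27,\frac37)$ and $(\frac17,\frac17,\frac47)$, respectively. They have the same splice diagram, and both have $\chi_v=\frac47$ and $H\cong(\Z/7)^2$. As $|H|$ is odd, there is a unique self-conjugate $\Spinc$-structure. So the automorphism group of $\Spinc(M)$ is $\mathrm{GL}_2(\Z/7)$.

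The first tree has no nontrivial automorphism. By Theorem \ref{thm:main}, the only automorphisms of $\Spinc(M)$ preserving all its series are $\pm1$. For the second manifold, they form the group of order $4$ generated by $-1$ and the exchange of the two equal legs.

\end{document}
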